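# Consistency and optimal rates of log-rank survival forests: splitting bias without correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random survival forest chooses each split by maximizing a log-rank statistic. When censoring depends on the covariates, this statistic compares biased hazard estimates and can select variables that affect only the censoring. It has been unclear whether the forest is then consistent, and whether its rate must pay for those variables. We answer both questions for the uncorrected forest, without sample splitting or balance constraints. First, the forest is consistent for almost every Lipschitz hazard. It is also consistent for additive Cox and related models in high dimensions, under any covariate distribution. Second, the splitting bias is bounded in total: until the signal reaches the noise level, the number of wasted splits on a path has an exponential tail, free of the sample size and of the number of censoring variables. Third, when all variables are split candidates, the forest attains the minimax rate $n^{-1/(2+d_0)}$ up to logarithms, where $d_0$ counts only the failure variables. This holds for almost every Lipschitz proportional hazards model, and the censoring distribution need not be smooth or estimated. An example shows that censoring alone can make the forest inconsistent, so some condition is needed.

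*MSC:* 62G20, 62G08, 62N01. *Keywords:* random forests, survival analysis, log-rank splitting, consistency, minimax rate.

## 1. Introduction

Random forests [5] are a standard tool for nonparametric prediction. Their version for right-censored outcomes, the random survival forest [12], splits each node by the log-rank test and reports the Nelson–Aalen estimator in each leaf.

For regression there is now a substantial theory of greedy splitting. Consistency is known for additive models [15, 18]. Polynomial rates are known under a sufficient impurity decrease condition [7, 16] and for binary features [20], while pure interactions can defeat greedy trees [21]. Minimax rates have been obtained by constraining the shape of the cells [1], under a spectral gain condition [22], and under sufficient impurity decrease together with further structural assumptions [24].

Much less is known for censored data. The consistency theorem of Ishwaran and Kogalur [11] assumes finitely many covariate values, as does its recent multi-state extension [3]. Other results concern honest trees with regularity conditions on the splits [2], or assume that the nodes localize [17]. Cui, Zhu, Zhou and Kosorok [8] identified an obstacle specific to survival data. Within a node, the Nelson–Aalen estimator targets a hazard that is contaminated by the censoring distribution, so the log-rank rule may choose the wrong variable. They replaced the rule by a thresholded screening procedure and obtained a bias of order $(k/n)^{c_1/(d_0+d_1)}$ with $c_1<1/8$. Here $k$ is the leaf size, $d_0$ is the number of failure variables, and $d_1$ is the number of additional censoring variables. They suggested that the dependence on $d_1$ may be unavoidable without a correction. They then removed it by weighting with an estimated censoring distribution, a device also used in [9, 19].

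We study the log-rank forest itself and show that it needs no correction. It is consistent under a qualitative condition, which we call visibility. With all variables as split candidates, a strong form of this condition gives an error of order
$$\sqrt{v/k}+(k/n)^{1/d_0},$$
where $v$ is a logarithmic complexity term. Optimizing $k$ gives the minimax rate for $d_0$ variables. We also prove that these conditions hold. They hold in additive index models with nonvanishing derivatives, whatever the censoring. With no additivity, they hold almost surely after an arbitrarily small smooth random perturbation of a Lipschitz proportional hazards model. To our knowledge, these are the first consistency and rate theorems for the greedy log-rank forest with continuous covariates.

The main idea is that biased splits are self-limiting. A variable outside the failure model can win a split only if, among the subjects at risk, it is dependent on the failure variables. The split uses up part of that dependence, and the total available is bounded. This argument also covers noise variables that are correlated with the failure variables, so the weak dependence condition of [8] is not needed.

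Section 2 defines the forest. Section 3 describes what the log-rank rule targets and when it sees the signal. Section 4 proves consistency, Section 5 bounds the wasted splits and derives the optimal rate, and Section 6 discusses limitations. All proofs are in the appendices.

## 2. Log-rank survival tree and forest models

We observe $n$ independent copies of $(X,Y,\delta)$. The covariate $X\in[0,1]^d$ has law $P$, and $Y=\min(T,C)$, $\delta=1(T\le C)$, with $T\perp C\mid X$. Follow-up ends at time 1, so $C\le1$. The failure time has conditional hazard $\lambda(t\mid x)$ and cumulative hazard $\Lambda(t\mid x)$. Put $y(t\mid x)=\mathrm{pr}(Y\ge t\mid X=x)$.

**Assumption 1.** There are constants $M\in(0,1)$ and $L\ge 1$ such that $y(1\mid x)\ge M$, $\lambda(t\mid x)\le L$ and $\Lambda(1\mid x)\ge1/L$ for all $x$ and all $t\le1$.

A *box* is a product of intervals. A *split* of a box $A$ on variable $j$ has children $A^-=A\cap\{x^{(j)}\le z\}$ and $A^+=A\setminus A^-$. Let $R^\pm(t)$ and $\Delta^\pm(t)$ be the numbers at risk and failing at time $t$ in the children, with totals $R$ and $\Delta$. The log-rank statistic is
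$$\mathcal L=\Big|\sum_t\Big(\Delta^--\frac{R^-\Delta}{R}\Big)\Big|\Big/\Big\{\sum_t\frac{R^-R^+}{R^2}\,\frac{R-\Delta}{R-1}\,\Delta\Big\}^{1/2},$$
where the sums run over failure times and $0/0=0$. The Nelson–Aalen estimator in $A$ is $\widehat\Lambda_A(t)=\sum_{t'\le t}\Delta(t')/R(t')$.

> **Algorithm 1 (log-rank survival forest).** *Input:* leaf size $k$, number of candidate variables $m$, maximal depth $D\ge1$, number of trees $B$. For each tree:
> 1. Draw a bootstrap sample of size $n'=n$, or a subsample without replacement of fixed size $n'\in[n/2,n]$. Call a split *admissible* if each child contains at least $k$ points of this sample.
> 2. At a node of depth less than $D$ that has an admissible split, draw $m$ variables uniformly from those having one (all of them if there are fewer). Make the admissible split on these variables with the largest $\mathcal L$, breaking ties arbitrarily.
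> 3. Every other node $A$ is a leaf and predicts $\widehat\Lambda_A$.
>
> *Output:* the average $\widehat\Lambda(t\mid x)$ of the $B$ tree predictions.

Taking $D\ge n/k$ imposes no depth limit. Define
$$v=\min(D,2d)\log(nd),\qquad \mathrm{err}(x)=\sup_{t\le1}\big|\widehat\Lambda(t\mid x)-\Lambda(t\mid x)\big|.$$
In $\mathrm{err}(X)$, the point $X\sim P$ is independent of the forest. Bounds on $\mathrm{err}$ carry over to the survival function estimator $\exp(-\widehat\Lambda)$. We write $c,c'$ for positive constants that may change from line to line.

## 3. Biasedness of the log-rank splitting rule

### 3.1. Within-node targets

For a box with $P(A)>0$, put
$$y_A(t)=E\{1_A(X)\,y(t\mid X)\},\qquad \lambda_A^*(t)=\frac{E\{1_A(X)\,y(t\mid X)\lambda(t\mid X)\}}{y_A(t)}.$$
Then $\Lambda_A^*(t)=\int_0^t\lambda^*_A$ is the censoring contaminated cumulative hazard of [8]. Although it is biased for the node average, $\lambda_A^*(t)$ is exactly the mean of $\lambda(t\mid X)$ among the subjects in $A$ who are at risk at time $t$. Write $\mathrm{var}_{A,t}$ and $\mathrm{cov}_{A,t}$ for moments under this at-risk law, and set
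$$e(A)=\int_0^1y_A\,\mathrm{var}_{A,t}(\lambda)\,dt,\qquad \Gamma_A(g)=\int_0^1y_A\,\mathrm{cov}_{A,t}(g,\lambda)\,dt .$$
For a split of $A$, let $w=y_{A^-}y_{A^+}/y_A$ and $q=P(A^-)P(A^+)/P(A)$. The population log-rank numerator is
$$U=\Gamma_A(1_{A^-})=\int_0^1w\,(\lambda^*_{A^-}-\lambda^*_{A^+})\,dt .$$
The *signal* of $A$ is $u(A)=\sup|U|/P(A)$, with the supremum over all splits of $A$.

We call the hazards *ordered by an index* $\eta$ if $\lambda(t\mid x)=\phi(t,\eta(x))$ and, for some function $\beta\ge0$,
$$\beta(t)(z'-z)\le\phi(t,z')-\phi(t,z)\le L(z'-z)\tag{1}$$
for all $z\le z'$ in the range of $\eta$. They are *strictly ordered* if also $\int_0^1\beta\ge1/L$. Subject to boundedness, examples include the proportional hazards model $\lambda_0(t)e^{\eta(x)}$, the additive hazards model $\lambda_0(t)+\eta(x)$ and the proportional odds model.

**Lemma 3.1.** *Let Assumption 1 hold.*

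*(a) Every split with $q>0$ satisfies $Mq\le w\le q$ and $e(A)-e(A^-)-e(A^+)\ge U^2/q$.*

*(b) If $g(x)=\sum_jg_j(x^{(j)})$, then $|\Gamma_A(g)|\le u(A)P(A)\sum_j\mathrm{TV}(g_j)$, where each total variation is taken over the corresponding side of $A$.*

*(c) If the hazards are ordered by $\eta(x)=\sum_j\eta_j(x^{(j)})$, then every box satisfies*
$$e(A)\le H\,u(A)P(A),\tag{2}$$
*with $H=\max\{1,L\sum_j\mathrm{TV}(\eta_j)\}$.*

By (a), a split with a large log-rank statistic reduces the approximation error of the hazard, even when it is made on a censoring variable.

### 3.2. A motivating example

The danger is that contamination can cancel the signal. Let $X^{(1)}$ and $X^{(2)}$ be Bernoulli$(1/3)$ and $X^{(3)}$ uniform on $[0,1]$, all independent, and let
$$\lambda(t\mid x)=1+1(x^{(1)}\ne x^{(2)})+x^{(3)}.$$

**Proposition 3.2.** *Take $m=3$, no depth limit, and $n^{2/3}\log n\le k=o(n)$. If $C\equiv1$, then $E\,\mathrm{err}(X)^2\to0$. If instead $C=1$ with conditional probability $2^{X^{(1)}+X^{(2)}-2}$ and $C=0$ otherwise, then $\liminf E\,\mathrm{err}(X)^2>0$.*

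So censoring alone can destroy consistency, even with independent covariates and proportional hazards. The example relies on an exact cancellation. We show next that such cancellations are exceptional.

### 3.3. Visibility of the failure signal

Write $x_F=(x^{(1)},\dots,x^{(d_0)})$ for the failure variables, where $d_0\ge1$. The algorithm does not know which variables these are.

**Assumption 2.** For all $t,x,x'$, we have $|\lambda(t\mid x)-\lambda(t\mid x')|\le L\|x_F-x'_F\|_\infty$. The law $P$ has a density $p\in[1/\zeta,\zeta]$ with respect to $Q=\mathrm{Leb}_{[0,1]^{d_0}}\otimes Q_0$, where $Q_0$ is some probability measure on the other coordinates.

The density condition of [8] is the case where $Q_0$ is Lebesgue measure. Here the other covariates may be discrete or collinear, and censoring may depend on all $d$ covariates in any measurable way.

Let $h_j(A)$ be the length of the $j$th side of $A$, and let $h(A)=\max_{j\le d_0}h_j(A)$.

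**Definition 3.3.** With infima over boxes of positive probability, put
$$\ell_\epsilon(x)=\inf\{u(A):A\ni x,\ h(A)\ge\epsilon\},\qquad \ell(x)=\inf\{u(A)/h(A):A\ni x\}.$$
The point $x$ is *visible* if $\ell_\epsilon(x)>0$ for all $\epsilon>0$, and *strongly visible* if $\ell(x)>0$.

These functions are universally measurable, since their strict sublevel sets are projections of Borel sets.

**Theorem 3.4.** *Let Assumptions 1 and 2 hold, and let the hazards be strictly ordered by a Lipschitz index $\eta(x_F)$.*

*(a) If $\eta=\sum_{j\le d_0}\eta_j(x^{(j)})$ with each $\eta_j'\neq0$ almost everywhere, then $\ell(x)$ is bounded below by an almost everywhere positive function of $x_F$. This function depends only on $(\eta,M,L,\zeta,d_0)$.*

*(b) There are $\omega_0,\ell_0>0$, depending only on $(M,L,\zeta,d_0)$, with the following property. Suppose $\eta=\sum_{j\le d_0}\eta_j(x^{(j)})+r(x_F)$, where each $\eta_j$ is monotone and Lipschitz with $1/L\le|\eta_j'|\le L$, and $r$ is any $\omega_0$-Lipschitz function. Then $\ell(x)\ge\ell_0$ for all $x$.*

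*(c) If $x$ is visible and $\eta$ is differentiable at $x_F$ with no zero partial derivative, then $x$ is strongly visible.*

We now drop additivity altogether. Let $b(z)=\exp\{4-1/(z(1-z))\}$ on $(0,1)$ and $b=0$ elsewhere. For a dyadic interval $I\subseteq[0,1]$, let $b_I$ be $b$ rescaled to $I$, and put $a_I=a_0e^{-1/|I|}$ with $a_0>0$. Take independent $\theta_{j,I}$, uniform on $[-1,1]$, and define
$$\lambda_\theta(t\mid x)=\lambda(t\mid x)\exp\Big\{\sum_{j\le d_0}\sum_Ia_I\,\theta_{j,I}\,b_I(x^{(j)})\Big\}.$$
The exponent is infinitely differentiable, and it tends to zero in every $C^r$ norm as $a_0\to0$. With the laws of $X$ and of $C$ given $X$ held fixed, $\lambda_\theta$ satisfies Assumptions 1 and 2 with constants free of $\theta$.

**Theorem 3.5.** *Let Assumptions 1 and 2 hold. Suppose that the first $s=d_0+d_1$ covariates have a density in $[1/\zeta,\zeta]$, that censoring depends only on them, and that the remaining covariates are independent of them. Then, for almost every $\theta$, the following hold under $\lambda_\theta$.*

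*(a) Almost every $x$ is visible.*

*(b) If $\lambda(t\mid x)=\lambda_0(t)e^{\eta(x_F)}$ with $\eta$ Lipschitz, then almost every $x$ is strongly visible.*

Part (a) allows crossing hazards, and neither part needs smoothness of the design or the censoring. A property that holds almost surely after such a perturbation of every starting point is called prevalent [10]. This is what we mean by "almost every hazard". Random perturbation was used earlier, on the covariate law, to analyze greedy trees for Boolean functions [6].

## 4. Consistency of log-rank survival forests

### 4.1. Adaptive concentration of the splitting statistic

Following [8, 23], we control all possible nodes at once. We need this for the splitting statistic as well as for the leaf estimates.

**Lemma 4.1.** *Under Assumption 1 there is a constant $M_0=M_0(M,L)$ such that the following holds whenever $M_0v\le k\le n/4$. For each tree there is an event $\Omega$ of probability at least $1-n^{-2}$, determined by the data and that tree's sample, on which:*

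*(a) every node satisfies $P(A)\ge k/(2n)$ and $\sup_t|\widehat\Lambda_A-\Lambda^*_A|\le c'\sqrt{v/k}$;*

*(b) at a node of depth less than $D$, every split with $q\ge4k/n$ is admissible, and every admissible split satisfies*
$$c\,|U|/\sqrt q-c'\sqrt{v/n}\ \le\ \mathcal L/\sqrt n\ \le\ c'|U|/\sqrt q+c'\sqrt{v/n}.$$

*The constants depend only on $M$ and $L$.*

From now on we assume $M_0v\le k\le n/4$.

### 4.2. Consistency under random selection of candidate variables

Put $K=\min\{D,\lfloor\frac12\log_2(n/k)\rfloor\}$.

**Theorem 4.2.** *Let Assumption 1 hold, and let $m\le d$ and $B$ be arbitrary.*

*(a) If (2) holds for all boxes, with $H\ge1$, then*
$$E\,\mathrm{err}(X)^2\le c'\Big(\frac vk+\frac{H^2d}{mK}\Big).$$

*(b) Under Assumption 2, for all $\epsilon,\ell_0>0$,*
$$E\,\mathrm{err}(X)^2\le c'\Big[\frac vk+\epsilon^2+\mathrm{pr}\{\ell_\epsilon(X)<\ell_0\}+\frac{d}{mK\ell_0^2}\Big].$$

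*(c) Under Assumption 2, if $\ell(x)\ge\ell_0$ for all $x$, then $E\,\mathrm{err}(X)^2\le c'(v/k+e^{-cmK/d})$.*

*The constants depend only on $M$ and $L$, and in (c) also on $\ell_0$.*

Part (a) and Lemma 3.1(c) cover additive Cox models with any covariate distribution and any censoring that satisfies Assumption 1. If $H$ and $d/m$ are bounded, they give consistency whenever $\log d=o(n)$, for slowly growing $D$ and suitable $k$.

Part (b) and Theorem 3.5 show that, in fixed dimension, the forest is consistent for almost every Lipschitz hazard and for every $m$. This requires only $k/\log n\to\infty$, $k/n\to0$ and $D\to\infty$.

The recursions behind (a) and (c) are survival versions of those in [15] and [7], respectively.

## 5. The optimal rate without bias correction

### 5.1. The number of wasted splits

In this section $m=d$ and Assumptions 1 and 2 hold. Fix $\ell_0>0$. Constants may depend on $(M,L,\zeta,d_0,\ell_0)$. They do not depend on $n$, on $d$, or on how many variables affect the censoring.

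Given constants $M_1$ and $\gamma$, call a node $A$ *regular* if its depth is less than $D$ and
$$u(A)\ge\ell_0h(A),\qquad P(A)\ge M_1k/n,\qquad h(A)^2P(A)\ge M_1v/n.\tag{3}$$
Thus a regular node has room to be split and a signal above the noise level. Its split is *wasted* if it is made on a variable $j>d_0$, or on a failure variable whose side is already short, meaning $h_j(A)<\gamma h(A)$. Let $W(x)$ be the number of wasted splits on the path to $x$.

Some statements use an extra smoothness condition.

**Assumption 3.** The measure $Q$ is Lebesgue measure, and $p(x)y(t\mid x)$ is $\kappa_j$-Lipschitz in $x^{(j)}$ for each $t$ and $j$, where $\sum_j\kappa_j\le\kappa$.

**Theorem 5.1.** *There are constants $M_1\ge1$ and $\alpha,\gamma\in(0,1)$ such that, on $\Omega$:*

*(a) every regular node is split, and its children satisfy $Q(A^\pm)\ge\alpha Q(A)$;*

*(b) $P\{x:W(x)\ge i\}\le2\zeta e^{-ci}$ for all $i\ge0$;*

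*(c) under Assumption 3, $W(x)\le c'\kappa$ for all $x$.*

A path contains on the order of $\log n$ splits. By (b), only a bounded number of them are wasted on average. That near-optimal splits cannot be very unbalanced was also exploited for regression trees in [24].

### 5.2. Rate of convergence

**Theorem 5.2.** *There is a constant $M_2$ such that, if $D\ge M_2\log n$ and $r_n=\sqrt{v/k}+(k/n)^{1/d_0}$, the following hold.*

*(a) For all $z\ge1$,*
$$\mathrm{pr}\{\mathrm{err}(X)>z\,r_n,\ \ell(X)\ge\ell_0\}\le B\,(c'z^{-c}+n^{-2}).$$

*(b) Under Assumption 3, for every $B$,*
$$E\sup_{x:\,\ell(x)\ge\ell_0}\mathrm{err}(x)^2\le c'e^{c'\kappa}\,r_n^2 .$$

**Corollary 5.3.** *Let $B$ be fixed, $D=\lceil\log^2n\rceil$, $\log d=o(n/\log^2n)$ and $k=\lceil n^{2/(2+d_0)}v^{d_0/(2+d_0)}\rceil$. Then*
$$\mathrm{err}(X)=O_p\Big[\Big\{\frac{\log^2n\,\log(nd)}{n}\Big\}^{1/(2+d_0)}\Big]$$
*in each of the following cases:*

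*(i) a fixed hazard as in Theorem 3.4(a) or (b), with any sequence of covariate and censoring distributions that satisfy Assumptions 1 and 2 with fixed constants;*

*(ii) almost every Lipschitz proportional hazards model, in the setting of Theorem 3.5(b), with the law of the first $s$ covariates and the censoring mechanism fixed.*

The exponent cannot be improved, even by an estimator that knows the failure variables and faces no censoring before time 1.

**Proposition 5.4.** *Let $X$ be uniform on $[0,1]^{d_0}$, let $C\equiv1$, and let $\lambda=\exp\{\sum_jx^{(j)}+r(x)\}$, where $|r|\le1$ and $r$ is $\omega$-Lipschitz for a fixed $\omega\in(0,1]$. For every estimator,*
$$\sup_r\ \mathrm{pr}\{\mathrm{err}(X)\ge(\omega/16)\,n^{-1/(2+d_0)}\}\ge2^{-d_0-2}.$$

For small $\omega$ this class is covered by Theorem 3.4(b) and Assumption 3, with uniform constants. The log-rank forest is therefore minimax optimal over it, up to logarithms.

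## 6. Discussion

The contamination identified in [8] is real, and Proposition 3.2 shows that it can be fatal. Apart from exact cancellations, however, it does not affect consistency, and under strong visibility it does not affect the rate. The greedy rule matters here. A screening rule that keeps a variable eligible once it has passed a threshold continues to split on censoring variables. The greedy rule returns to them only while they remain informative about the failure variables. Our signal conditions and those of [8] are not nested, since theirs concern only variables that have not yet been split.

Several questions remain open. The optimal rate is proved for $m=d$ and for a leaf size tuned to $d_0$. For $m<d$ we have only Theorem 4.2, because a node may be offered no useful variable. Without Assumption 3, the optimal rate holds in probability at a random point and for a fixed number of trees, and we do not claim it in mean square. For generic crossing hazards we prove consistency but no rate. Finally, our leaves grow with $n$, so the theory does not cover forests with a fixed leaf size.

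## Appendices

| Appendix | Content |
|---|---|
| A | Lemma 3.1 and Theorem 3.4 |
| B | Generic visibility, Theorem 3.5 |
| C | Adaptive concentration, Lemma 4.1 |
| D | Consistency, Theorem 4.2, and the example, Proposition 3.2 |
| E | Theorems 5.1 and 5.2, Corollary 5.3 and Proposition 5.4 |

### Appendix A

**Proof of Lemma 3.1.** (a) We have $w=(1/y_{A^-}+1/y_{A^+})^{-1}$ and $MP(A^\pm)\le y_{A^\pm}\le P(A^\pm)$. Hence $Mq\le w\le q$. The variance decomposition under the at-risk law gives
$$e(A)-e(A^-)-e(A^+)=\int_0^1w\,(\lambda^*_{A^-}-\lambda^*_{A^+})^2dt.$$
By Cauchy–Schwarz this is at least $U^2/\int w\ge U^2/q$.

(b) The functional $\Gamma_A$ is integration against a finite signed measure of total mass zero. On a half-space $\{x^{(j)}>z\}$ its absolute value is at most $u(A)P(A)$, and by taking limits the same holds for $\{x^{(j)}\ge z\}$. Up to a constant, a nondecreasing function of $x^{(j)}$ is a mixture of indicators of such half-spaces, with total weight equal to its increment. Now use the Jordan decomposition of each $g_j$.

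(c) At any two points, (1) gives $(\lambda-\lambda')^2\le L(\lambda-\lambda')(\eta-\eta')$. Averaging over two independent draws from the at-risk law gives $e(A)\le L\,\Gamma_A(\eta)$. Apply (b). ∎

We record two bounds that follow from $w\le q$ and are used repeatedly:
$$|U|\le q\int_0^1|\lambda^*_{A^-}-\lambda^*_{A^+}|\,dt\le\begin{cases}Lq&\text{under Assumption 1,}\\ Lh(A)\,q&\text{under Assumptions 1 and 2.}\end{cases}\tag{4}$$
Also $q\le P(A)/4$ and $q\le\min P(A^\pm)\le2q$.

**Proof of Theorem 3.4.** Fix a box $A$ and write $h=h(A)$. Suppose that $\eta=g+r$ on $A$, where $g$ is additive and
$$\sum_j\mathrm{TV}(g_j)\le Gh,\qquad \mathrm{var}_Q(g\mid A)\ge\sigma^2h^2,\qquad \mathrm{osc}_A\,r\le\omega h,\qquad\omega\le\sigma/2 .$$
By (1), $\mathrm{cov}_{A,t}(\eta,\lambda)\ge\beta(t)\,\mathrm{var}_{A,t}(\eta)$. Since $py\ge M/\zeta$,
$$y_A\,\mathrm{var}_{A,t}(\eta)=\min_zE_Q\{1_A\,py\,(\eta-z)^2\}\ge(M/\zeta)\,Q(A)\,\mathrm{var}_Q(\eta\mid A).$$
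The standard deviation of $\eta$ under $Q(\cdot\mid A)$ is at least $\sigma h/2$. So $\Gamma_A(\eta)\ge M\sigma^2h^2P(A)/(4L\zeta^2)$. Also $|\Gamma_A(r)|\le L\omega h^2P(A)$. Applying Lemma 3.1(b) to $g=\eta-r$ gives
$$G\,u(A)\ge\Big(\frac{M\sigma^2}{4L\zeta^2}-L\omega\Big)h.\tag{5}$$

(a) Let $\sigma_j(z)$ be the infimum, over intervals $I\ni z$, of $\mathrm{var}(\eta_j\mid I)^{1/2}/|I|$ under the uniform law on $I$. Suppose $\eta_j'(z)$ exists and is nonzero. As $|I|\to0$, the ratio tends to $|\eta_j'(z)|/\sqrt{12}$. Since $|I|\,\mathrm{var}(\eta_j\mid I)$ is nondecreasing in $I$, the ratio is also bounded below for longer intervals. Hence $\sigma_j>0$ almost everywhere. The failure variables are independent under $Q(\cdot\mid A)$, so (5) applies to every $A\ni x$ with $r=0$, $\sigma=\min_j\sigma_j(x^{(j)})$ and $G=\sum_j\mathrm{Lip}(\eta_j)$.

(b) Apply (5) with $\sigma=1/(L\sqrt{12})$, $G=d_0L$ and $\omega=\omega_0$ small.

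(c) Let $g$ be the linear approximation of $\eta$ at $x$. Take $\sigma=\min_j|\partial_j\eta(x_F)|/\sqrt{12}$ and $G=\|\nabla\eta(x_F)\|_1$. For boxes containing $x$, we may take $\omega\to0$ as $h\to0$. So (5) bounds $u(A)/h(A)$ below when $h(A)$ is less than some $\epsilon>0$. For the other boxes, $u(A)/h(A)\ge\ell_\epsilon(x)>0$. ∎

### Appendix B

**Proof of Theorem 3.5.** For a split on one of the first $s$ variables, the ratio $U/P(A)$ does not depend on the sides of $A$ in the remaining variables. So we may assume $d=s$ and that $p$ is the Lebesgue density. Put $\pi(t,x)=p(x)\,\mathrm{pr}(C\ge t\mid X=x)\in[M/\zeta,\zeta]$ and $S_\theta=e^{-\Lambda_\theta}$.

*Step 1: almost surely, no box in a fixed slice is blind.* Fix a set $J\subset\{1,\dots,s\}$, possibly empty, an index $j\le d_0$ outside $J$, and a value $x_J$. In this step all functions are evaluated at $x_J$, and all boxes lie in the remaining coordinates and have nonempty interior. For $E\subseteq A$, define
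$$\mu_{A,\theta}(t)=\frac{\int_A\pi S_\theta\lambda_\theta\,dx}{\int_A\pi S_\theta\,dx},\qquad U_{A,\theta}(E)=\int_0^1\!\!\int_E\pi S_\theta(\lambda_\theta-\mu_{A,\theta})\,dx\,dt.$$
Call $A$ *blind* if $U_{A,\theta}(A\cap\{x^{(j)}\le z\})=0$ for every $z$. We claim that, almost surely, no box is blind.

By countability, it suffices to treat boxes whose sides all have length at least a fixed $\epsilon>0$ and whose $j$th side contains a fixed dyadic interval $I_0$. Choose distinct dyadic subintervals $I_1,\dots,I_{2s+1}$ of $I_0$ with a common length $\iota$, to be fixed below. Condition on all coefficients except $\vartheta_i=a_{I_i}\theta_{j,I_i}$ for $i\le2s+1$. The constants in this step may depend on $\epsilon$ and $s$, but not on $\iota$ or $\theta$.

On the slab $E_i=A\cap\{x^{(j)}\in I_i\}$, the hazard depends on $\vartheta$ only through the factor $\exp(\vartheta_ib_{I_i})$. For a bounded function $\mu(t)\ge0$, put
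$$f_i(A,\vartheta_i,\mu)=\int_0^1\!\!\int_{E_i}\pi S_\theta(\lambda_\theta-\mu)\,dx\,dt .$$
If $A$ is blind, then $f_i(A,\vartheta_i,\mu_{A,\theta})=0$ for all $i$.

At a fixed $x$, consider the hazard $e^z\lambda$ with $z$ in a bounded range. Its contribution to $f_i$ is
$$p(x)\,E\big[1-\exp\{-e^z\Lambda(C\mid x)\}\,\big|\,X=x\big]-\int_0^1\pi\exp(-e^z\Lambda)\,\mu\,dt .$$
The first term has derivative at least $c$ in $z$, because $\mathrm{pr}(C=1\mid X=x)\ge M$ and $1/L\le\Lambda(1\mid x)\le L$. The second term, with its sign, is nondecreasing in $z$. Since $\int_{E_i}b_{I_i}\,dx\ge c\iota$, we get
$$|f_i(A,\vartheta_i,\mu)-f_i(A,\vartheta_i',\mu)|\ge c\,\iota\,|\vartheta_i-\vartheta_i'|.\tag{6}$$

Let $|A-A'|$ be the largest difference between corresponding endpoints of two boxes. Let $\mu=\mu_{A,\theta}$ and $\mu'=\mu_{A',\theta'}$, where $\theta$ and $\theta'$ differ only in $\vartheta$. All integrands are bounded, and each slab has volume at most $\iota$. The denominators in $\mu$ and $\mu'$ are bounded below, and changing $\vartheta$ affects a set of volume at most $(2s+1)\iota$. Therefore
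$$|f_i(A,\vartheta_i',\mu)-f_i(A',\vartheta_i',\mu')|\le c'\iota\,\big(|A-A'|+\|\mu-\mu'\|_\infty\big),$$
$$\|\mu-\mu'\|_\infty\le c'\big(|A-A'|+\iota\|\vartheta-\vartheta'\|_\infty\big).$$
Suppose $A$ is blind for $\vartheta$ and $A'$ is blind for $\vartheta'$. Then $f_i(A,\vartheta_i,\mu)=f_i(A',\vartheta_i',\mu')=0$. Combining the last two displays with (6) gives
$$\|\vartheta-\vartheta'\|_\infty\le c'\big(|A-A'|+\iota\|\vartheta-\vartheta'\|_\infty\big).$$
Choose $\iota$ so that $c'\iota\le1/2$. The set of $\vartheta\in\mathbb R^{2s+1}$ that admit a blind box is then a Lipschitz image of a subset of $\mathbb R^{2s}$, so it is a null set. This proves the claim.

The set of pairs $(\theta,x_J)$ that admit a blind box is a projection of a Borel set, so Fubini's theorem applies to it. Hence, for almost every $\theta$ and almost every $x$, there is no blind box at $x_J$ for any $J$ and $j$.

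*Step 2: passage to slices.* We use the strong differentiation theorem [13]. It states that, for a bounded measurable function, the averages over boxes containing a point converge to the value at that point as their diameters tend to zero, at almost every point. Apply it to the functions $x_J\mapsto\|\pi(\cdot,x_J,\cdot)-\pi_i\|_1$, where $(\pi_i)$ is dense in $L^1(dt\,dx_{J^c})$. By the triangle inequality, for almost every $x$ and every $J$,
$$\frac1{|A_J|}\int_{A_J}\|\pi(\cdot,x_J',\cdot)-\pi(\cdot,x_J,\cdot)\|_1\,dx_J'\to0\quad\text{as the box }A_J\ni x_J\text{ shrinks to }x_J.\tag{7}$$

Take $\theta$ and $x$ satisfying (7) and the conclusion of Step 1, and suppose that $x$ is not visible. Then there are $\epsilon>0$ and boxes $A_i\ni x$ with $h(A_i)\ge\epsilon$ and $u(A_i)\to0$. Pass to a subsequence along which all endpoints converge. Let $J$ be the set of coordinates whose sides collapse, and let $A$ be the limit box in the other coordinates. Some $j\le d_0$ lies outside $J$. Let $V_i$ be the volume of the $J$-sides of $A_i$.

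Fix $z$, and let $E$ be either $A_i$ or $A_i\cap\{x^{(j)}\le z\}$. By (7) and the Lipschitz continuity of $S_\theta$ and $\lambda_\theta$, the functions $V_i^{-1}\int_E\pi S_\theta\,dx$ and $V_i^{-1}\int_E\pi S_\theta\lambda_\theta\,dx$ converge in $L^1(dt)$ to their versions on the slice. They are bounded, and $V_i^{-1}\int_{A_i}\pi S_\theta\,dx$ is bounded below. So the numerator $U_i$ of the split of $A_i$ at $x^{(j)}=z$ satisfies
$$U_i/V_i\to U_{A,\theta}(A\cap\{x^{(j)}\le z\}).$$
But $|U_i|/V_i\le\zeta\,u(A_i)\to0$. Thus $A$ is blind, a contradiction. This proves (a).

*Step 3.* In case (b), the hazards $\lambda_\theta$ are strictly ordered, after enlarging $L$, by the index $\eta$ plus the perturbation. By Rademacher's theorem, $\eta$ is differentiable at almost every $x_F$. Also $b'(x^{(j)})\ne0$ for almost every $x^{(j)}$. At such a point, the $j$th partial derivative of the index contains the independent summand $a_{[0,1]}\theta_{j,[0,1]}b'(x^{(j)})$, which has a density. So it is almost surely nonzero. Fubini's theorem, part (a) and Theorem 3.4(c) finish the proof. ∎

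### Appendix C

**Proof of Lemma 4.1.** Let $\mathbb P$ be the law of $(X,Y,\delta)$, and let $\widehat{\mathbb P}$ be the empirical law of the tree's sample. Consider the sets $\{X\in A,\,Y\in I\}$ and $\{X\in A,\,Y\in I,\,\delta=1\}$. Here $I$ is an interval, and $A$ is an intersection of at most $\min(D,2d)$ half-spaces of the form $\{x^{(j)}\le z\}$ or $\{x^{(j)}>z\}$. Every node and every candidate child is such an $A$. On $2n$ points, this class has at most
$$\mathcal S=2(2n+1)^2\{2d(2n+1)\}^{\min(D,2d)}\le e^{c'v}$$
traces.

We use the relative deviation inequalities of Vapnik and Chervonenkis [4, Theorem 5.1]. For the empirical law $\mathbb P_N$ of an i.i.d. sample of size $N\le n$, each of $\sup(\mathbb P-\mathbb P_N)/\sqrt{\mathbb P}$ and $\sup(\mathbb P_N-\mathbb P)/\sqrt{\mathbb P_N}$ exceeds $z$ with probability at most $4\mathcal Se^{-Nz^2/4}$. When neither does, $|\sqrt{\mathbb P_N}-\sqrt{\mathbb P}|\le z$ on the class. A subsample is i.i.d. from $\mathbb P$. For the bootstrap, apply the inequalities to the data and then, conditionally, to the resample. In both cases we obtain an event $\Omega$ of probability at least $1-n^{-2}$ on which
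$$\big|\widehat{\mathbb P}(E)^{1/2}-\mathbb P(E)^{1/2}\big|\le\varepsilon_n:=c'\sqrt{v/n}\quad\text{for all }E\text{ in the class.}\tag{8}$$

Take $M_0$ large. By (8), a box in the class with at least $k$ sample points has $P(A)\ge k/(2n)$. A box in the class with $P(A)\ge4k/n$ has empirical mass at least $2k/n\ge k/n'$. This gives the first claims of (a) and (b).

Now let $P(A)\ge k/(2n)$. Then $\varepsilon_n/\sqrt{P(A)}\le c'\sqrt{v/k}$, which is as small as we wish when $M_0$ is large. Put
$$N_A(t)=\mathbb P(X\in A,\,Y\le t,\,\delta=1)=\int_0^ty_A\lambda_A^*,$$
and let $\widehat N_A$ and $\widehat y_A$ be the empirical versions. By (8), both $|\widehat N_A-N_A|$ and $|\widehat y_A-y_A|$ are at most $3\varepsilon_n\sqrt{P(A)}$. In particular $\widehat y_A\ge MP(A)/2$.

If $f\ge0$ is monotone and $G$ is the distribution function of a signed measure, integration over the level sets of $f$ gives
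$$\Big|\int_0^tf\,dG\Big|\le2\sup f\,\sup|G|.\tag{9}$$
Write
$$\widehat\Lambda_A(t)-\Lambda_A^*(t)=\int_0^t\Big(\frac1{\widehat y_A}-\frac1{y_A}\Big)d\widehat N_A+\int_0^t\frac{d(\widehat N_A-N_A)}{y_A}.$$
Bounding the first term directly and the second by (9), we get
$$\sup_t|\widehat\Lambda_A-\Lambda_A^*|\le c'\varepsilon_n/\sqrt{P(A)}.\tag{10}$$
This proves (a).

For an admissible split, put $\widehat w=(1/\widehat y_{A^-}+1/\widehat y_{A^+})^{-1}$, which is nonincreasing. Then $\mathcal L=\sqrt{n'}\,|\widehat U|/\widehat V^{1/2}$, where
$$\widehat U=\int\widehat w\,d(\widehat\Lambda_{A^-}-\widehat\Lambda_{A^+}),\qquad\widehat V=\int\widehat w\,\frac{R-\Delta}{R-1}\,d\widehat\Lambda_A .$$
The relative errors of $\widehat y_{A^\pm}$, and hence of $\widehat w$, are at most $c'\varepsilon_n/\sqrt q$. This is small because $q\ge k/(4n)$. So $Mq/2\le\widehat w\le2q$ and $|\widehat w-w|\le c'\varepsilon_n\sqrt q$. Together with (9) and (10) for the two children, this gives $|\widehat U-U|\le c'\varepsilon_n\sqrt q$.

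Failure times have no atoms, so (8) gives $\Delta/n'\le\varepsilon_n^2$ at every time. Hence $\Delta/R\le1/2$, and the factor $(R-\Delta)/(R-1)$ lies in $[1/2,1]$. Finally $M/L\le\Lambda_A^*(1)\le L$, so (10) gives $cq\le\widehat V\le c'q$. The bounds in (b) follow. ∎

We use the following consequence of (b). On $\Omega$, suppose a node of depth less than $D$ has a split with numerator $U_0$ and $q_0\ge4k/n$. Then the node is split. If the variable of that split is drawn, the chosen split satisfies
$$|U|/\sqrt q\ge c\,|U_0|/\sqrt{q_0}-c'\sqrt{v/n}.\tag{11}$$

Off $\Omega$ we use $\widehat\Lambda_A\le\sum_{i\le n}1/i\le1+\log n$. So the complement of $\Omega$ contributes at most $c'n^{-2}\log^2n\le c'v/k$ to any mean squared error.

### Appendix D

**Proof of Theorem 4.2.** By Jensen's inequality it suffices to treat one tree. Condition on the data and the tree's sample, and work on $\Omega$. Expectations are now over $X$ and the draws of variables.

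Let $A_i(x)$ be the node of depth $i$ containing $x$, or the leaf containing $x$ if the path ends earlier. Let $\mathcal E_i$ be the expected sum of $e(A)$ over this partition. By Lemma 3.1(a), $\mathcal E_i$ is nonincreasing, and $\mathcal E_0\le L^2$.

Let $i<K$, and let $A$ be a cell of the $i$th partition. We claim that the expected decrease of $e$ in this cell at the next step is at least
$$\frac md\big\{c\,u(A)^2P(A)-c'k/n\big\}.\tag{12}$$
If $u(A)P(A)<8Lk/n$, then (12) is negative for large $c'$, because $u(A)\le L$. Otherwise choose a split with $|U_0|\ge u(A)P(A)/2$. By (4), $q_0\ge4k/n$. So this split is admissible, $A$ is not a leaf, and the split's variable is drawn with probability at least $m/d$. Also $|U_0|/\sqrt{q_0}\ge u(A)\sqrt{P(A)}$. Now (11), Lemma 3.1(a) and $v\le k$ give (12).

There are at most $2^K$ cells, and $k/n\le4^{-K}$. Summing (12) over the cells gives
$$\mathcal E_i-\mathcal E_{i+1}\ge\frac md\big\{c\,E\,u(A_i(X))^2-c'2^{-K}\big\},\qquad i<K.\tag{13}$$

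The leaves refine the $K$th partition, and $y\ge M$. So Lemma 4.1(a) and Cauchy–Schwarz in $t$ give
$$E\,\mathrm{err}(X)^2\le c'v/k+2\mathcal E_K/M .$$
It remains to bound $\mathcal E_K$.

(a) By (2), $\mathcal E_i\le H\,E\,u(A_i(X))$, so $E\,u(A_i(X))^2\ge\mathcal E_i^2/H^2$. If $c\,\mathcal E_K^2/H^2\le2c'2^{-K}$, with the constants of (13), then $\mathcal E_K$ is at most a constant times $H^2/K$. Otherwise (13) gives $\mathcal E_i-\mathcal E_{i+1}\ge cm\mathcal E_i^2/(2dH^2)$ for all $i<K$. Then $1/\mathcal E_{i+1}-1/\mathcal E_i\ge cm/(2dH^2)$, and so $\mathcal E_K\le2dH^2/(cmK)$.

(b) Summing (13) gives $\sum_{i<K}E\,u(A_i(X))^2\le c'd/m$. If $h(A_K(x))\ge\epsilon$ and $\ell_\epsilon(x)\ge\ell_0$, then $u(A_i(x))\ge\ell_0$ for all $i<K$. By Markov's inequality,
$$\mathrm{pr}\{h(A_K(X))\ge\epsilon\}\le\mathrm{pr}\{\ell_\epsilon(X)<\ell_0\}+\frac{c'd}{mK\ell_0^2}.$$
The bound follows, since $e(A)\le L^2h(A)^2P(A)$.

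(c) Here $e(A)\le(L/\ell_0)^2u(A)^2P(A)$. So (13) gives $\mathcal E_{i+1}\le(1-cm/d)\mathcal E_i+c'(m/d)2^{-K}$, where we may take $c\le1/2$. Iterating gives $\mathcal E_K\le c'e^{-cmK/d}$. ∎

**Proof of Proposition 3.2.** Assumption 1 holds in both cases, and $v=6\log(3n)$.

Suppose $C\equiv1$. For a box $A$, put $\psi(z)=\int_0^1e^{-zt}\{z-\lambda_A^*(t)\}\,dt$. Then $\psi'\ge e^{-3}$ on $[1,3]$, and
$$U=q\,[E\{\psi(\lambda)\mid A^-\}-E\{\psi(\lambda)\mid A^+\}].$$
If $X^{(1)}$ takes both values in $A$, splitting on it gives
$$|U|\ge q\,e^{-3}\,|\mathrm{pr}(X^{(2)}=0\mid A)-\mathrm{pr}(X^{(2)}=1\mid A)|.$$
Here $q=2P(A)/9$, and the last factor is $1/3$ or $1$. So $u(A)\ge c$, while $e(A)\le4P(A)$. The same holds if $X^{(2)}$ takes both values. If both binary variables are constant in $A$, the midpoint split on $x^{(3)}$ gives $u(A)\ge c\,h_3(A)$, while $e(A)\le h_3(A)^2P(A)$. Thus (2) holds, and Theorem 4.2(a) gives consistency.

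Under the second censoring law, the at-risk measure at time $t>0$ has density
$$\tfrac19\exp[-t\{1+1(x^{(1)}\ne x^{(2)})\}]\,e^{-tx^{(3)}}.$$
Consider a node $A$ whose ancestors were all split on $x^{(3)}$, so that $P(A)=h_3(A)=:h$. Flipping both binary variables preserves this measure and the hazard. Hence a split on either binary variable has $U=0$. The midpoint split on $x^{(3)}$ has $\lambda^*_{A^+}-\lambda^*_{A^-}=h/2$, so $|U|/\sqrt q\ge Mh^{3/2}/4$.

On $\Omega$ we have $h\ge k/(2n)$, so $h^{3/2}/\sqrt{v/n}\to\infty$ uniformly over such nodes. A binary split has a child of probability $h/3$, whereas both children of the midpoint split have probability $h/2$. By (8), for large $n$ the midpoint split is admissible whenever a binary split is. By Lemma 4.1(b), it then has the larger statistic.

By induction, on $\Omega$ the tree never splits on a binary variable. The expected absolute difference between the forest's predictions at $(0,0,z)$ and $(1,0,z)$ is therefore at most $n^{-2}(1+\log n)$. The true values of $\Lambda(1\mid\cdot)$ at these points differ by 1, so the risk stays bounded away from zero. ∎

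### Appendix E

**Proof of Theorem 5.1.** Work on $\Omega$.

*Step 1: regular nodes are split evenly.* Let $A$ be regular and write $h=h(A)$. Choose a split with $|U_0|\ge\ell_0hP(A)/2$. By (4), $q_0\ge\ell_0P(A)/(2L)$, which is at least $4k/n$ when $M_1$ is large. Also $|U_0|/\sqrt{q_0}\ge\ell_0h\sqrt{P(A)}$. For large $M_1$, (11) and the last condition in (3) show that the chosen split satisfies
$$|U|/\sqrt q\ge c_2h\sqrt{P(A)}$$
for a constant $c_2\in(0,1)$. Comparing this with (4) gives
$$q\ge(c_2/L)^2P(A),\qquad\int_0^1|\lambda^*_{A^-}-\lambda^*_{A^+}|\,dt\ge c_2h.\tag{14}$$
The first inequality proves (a) with $\alpha=\{c_2/(L\zeta)\}^2$. Set $\gamma=c_2/(4L)$.

*Step 2: a wasted split changes the at-risk law of the other failure variables.* Put $\rho_t(x)=p(x)y(t\mid x)\in[M/\zeta,\zeta]$. Suppose the split of $A$ is wasted and is made on variable $j$. Let $J=\{1,\dots,d_0\}\setminus\{j\}$. Since $Q$ is a product, $x_J$ has the same uniform law $\nu$ under $Q(\cdot\mid A^-)$ and $Q(\cdot\mid A^+)$. Define
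$$\rho_t^\pm(x_J)=E_Q(\rho_t\mid x_J,\,A^\pm).$$

If $j>d_0$, let $\tilde\lambda=\lambda$. If $j\le d_0$, let $\tilde\lambda$ be $\lambda$ with $x^{(j)}$ frozen at a point of the $j$th side of $A$. In both cases $\tilde\lambda$ depends only on $(t,x_J)$, and $|\tilde\lambda-\lambda|\le L\gamma h$ on $A$. So $\lambda^*_{A^\pm}(t)$ is within $c_2h/4$ of
$$\tilde\lambda^\pm(t)=\int\tilde\lambda\,\rho_t^\pm\,d\nu\Big/\int\rho_t^\pm\,d\nu .$$
We have $|\tilde\lambda-\tilde\lambda^+|\le Lh$ on $A$ and $\int(\tilde\lambda-\tilde\lambda^+)\rho_t^+\,d\nu=0$. Hence
$$|\tilde\lambda^--\tilde\lambda^+|=\frac{\big|\int(\tilde\lambda-\tilde\lambda^+)(\rho_t^--\rho_t^+)\,d\nu\big|}{\int\rho_t^-\,d\nu}\le\frac{L\zeta h}{M}\int|\rho_t^--\rho_t^+|\,d\nu .$$
By (14) and Cauchy–Schwarz,
$$\int_0^1\!\!\int(\rho_t^--\rho_t^+)^2\,d\nu\,dt\ge c_3^2,\qquad c_3=\frac{c_2M}{2L\zeta}.\tag{15}$$
The factor $h$ has cancelled, so a wasted split has the same cost at every scale.

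*Step 3: the total cost is bounded.* Let $J$ range over the $d_0+1$ sets obtained by deleting at most one element from $\{1,\dots,d_0\}$. For a box $A$, put
$$\Phi_J(A)=\int_0^1\inf_fE_Q\big[1_A\{\rho_t-f(x_J)\}^2\big]dt,\qquad\Phi=\sum_J\Phi_J .$$
Then $0\le\Phi(A)\le(d_0+1)\zeta^2Q(A)$. Every split satisfies $\Phi_J(A)\ge\Phi_J(A^-)+\Phi_J(A^+)$ for every $J$, because the children may use different functions $f$.

For a wasted split and the set $J$ of Step 2, the conditional probability of $A^\pm$ given $x_J$ and $A$ is the constant $Q(A^\pm)/Q(A)$. The variance decomposition given $x_J$, together with (a) and (15), yields
$$\Phi_J(A)-\Phi_J(A^-)-\Phi_J(A^+)=\frac{Q(A^-)Q(A^+)}{Q(A)}\int_0^1\!\!\int(\rho_t^--\rho_t^+)^2d\nu\,dt\ge\alpha^2c_3^2\,Q(A).$$
Telescoping over the subtree rooted at any node $A$ gives
$$\sum_{A'\subseteq A:\ \text{split of }A'\text{ wasted}}Q(A')\le M_3\,Q(A),\qquad M_3=\frac{(d_0+1)\zeta^2}{\alpha^2c_3^2}.\tag{16}$$

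We finish with the stopping argument of John and Nirenberg [14]. By (16), under $Q(\cdot\mid A)$ the expected number of wasted splits from $A$ onward is at most $M_3$. With $N=\lceil2M_3\rceil$, that number reaches $N$ with probability at most $1/2$. The set $\{W\ge iN\}$ is a disjoint union of nodes, namely the children of the nodes where the $(iN)$th wasted split occurs. Applying the last bound inside each of them gives $Q\{W\ge(i+1)N\}\le Q(W\ge iN)/2$. Since $P\le\zeta Q$, this proves (b).

*Step 4.* Under Assumption 3, $\rho_t^-$ and $\rho_t^+$ are Lebesgue averages of $\rho_t$ over boxes that differ only in their $j$th side. So $|\rho_t^--\rho_t^+|\le\kappa_jh_j(A)$. By (15), a wasted split on $j$ requires $\kappa_jh_j(A)\ge c_3$. By (a), it multiplies $h_j$ by at most $1-\alpha$. The number of wasted splits on $j$ along a path is therefore at most
$$\#\{i\ge0:\kappa_j(1-\alpha)^i\ge c_3\}\le\kappa_j/(\alpha c_3).$$
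Summing over $j$ proves (c). ∎

**Proof of Theorem 5.2.** Consider one tree on $\Omega$, and a point $x$ with $\ell(x)\ge\ell_0$. Let $A$ be the first node on the path to $x$ that is not regular. It exists because regular nodes are split. Write $h=h(A)$.

Each ancestor of $A$ has probability at least $1/n$, and each of their splits multiplies the $Q$-mass by at most $1-\alpha$. So $A$ has depth at most $c'\log n$, which is less than $D$ when $M_2$ is large. The first condition in (3) holds because $\ell(x)\ge\ell_0$. Hence
$$P(A)<M_1k/n\qquad\text{or}\qquad h^2P(A)<M_1v/n.\tag{17}$$

We now bound $Q(A)$ from below. It is the product of the $d_0$ side lengths $h_j(A)$ and a $Q_0$-mass. Each split above $A$ multiplies exactly one of these factors by at least $\alpha$. Let $W_j$ count the wasted splits above $A$ on the failure variable $j$, and let $W_0$ count those on all other variables. The $Q_0$-mass is at least $\alpha^{W_0}$.

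For $j\le d_0$, consider the last split on $j$ above $A$ that is not wasted, made at a node $A'$. Just after it, the $j$th side has length at least $\alpha\gamma h(A')\ge\alpha\gamma h$. If there is no such split, use the initial length 1 instead. All later splits on $j$ are wasted, so $h_j(A)\ge\alpha\gamma h\,\alpha^{W_j}$. Therefore
$$P(A)\ge\zeta^{-1}(\alpha\gamma)^{d_0}\,\alpha^{W(x)}h^{d_0}.$$
Combining this with (17) gives
$$h\le c'\alpha^{-W(x)/d_0}\max\big\{(k/n)^{1/d_0},\,(v/n)^{1/(2+d_0)}\big\}\le c'\alpha^{-W(x)/d_0}\,r_n .$$
The last step holds because $(v/n)^{1/(2+d_0)}$ is a weighted geometric mean of the two terms of $r_n$.

The leaf containing $x$ lies inside $A$. Its contaminated hazard is an average of $\lambda(t\mid\cdot)$ over the leaf, so it is within $Lh$ of $\lambda(t\mid x)$. By Lemma 4.1(a), the error of the tree at $x$ is at most $c'\alpha^{-W(x)/d_0}r_n$.

Part (a) now follows from Theorem 5.1(b) and a union bound over the trees, since the forest's error is at most the largest tree error. Part (b) follows from Theorem 5.1(c), the bound off $\Omega$ in Appendix C, and Jensen's inequality. ∎

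**Proof of Corollary 5.3.** We have $v=o(n)$. Hence $k/v\to\infty$, $k/n\to0$ and $r_n\le c'(v/n)^{1/(2+d_0)}$. By Theorems 3.4 and 3.5, $\mathrm{pr}\{\ell(X)<\ell_0\}\to0$ as $\ell_0\to0$, uniformly in $n$. For each fixed $\ell_0$, the condition $D\ge M_2\log n$ holds for large $n$. Apply Theorem 5.2(a), letting first $n\to\infty$, then $z\to\infty$, and then $\ell_0\to0$. ∎

**Proof of Proposition 5.4.** We use the usual hypercube argument. Partition $[0,1]^{d_0}$ into cubes $I_i$ of side $h=1/\lceil n^{1/(2+d_0)}\rceil$. Let
$$r(x)=\omega\sum_i\sigma_i\,\mathrm{dist}_\infty(x,\mathbb R^{d_0}\setminus I_i),$$
with independent uniform bits $\sigma_i\in\{0,1\}$. Each such $r$ belongs to the class.

Two exponential laws whose log rates differ by $z\in[-1,1]$ have Kullback–Leibler divergence at most $z^2$, and censoring cannot increase it. So changing one bit changes the law of the data by a divergence of at most $nh^{d_0}(\omega h/2)^2\le1/4$. By Pinsker's inequality, the total variation distance is at most $1/2$.

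On the concentric subcube of $I_i$ with side $h/2$, changing $\sigma_i$ changes $\Lambda(1\mid x)$ by at least $\omega h/4$. At such a point, any estimator therefore errs by at least $\omega h/8$ with probability at least $1/4$, on average over the bits. These subcubes have total mass $2^{-d_0}$, and $h\ge n^{-1/(2+d_0)}/2$. ∎

## References

[1] Bettinger, J., Portier, F. and Saumard, A. (2025). On the pointwise and sup-norm errors for local regression estimators. arXiv:2507.07132.

[2] Bladt, M. and Lemvig, R. F. (2026). Consistency of honest decision trees and random forests. arXiv:2601.14991.

[3] Bladt, M. and Lemvig, R. F. (2026). Random jump forests. arXiv:2610.32498.

[4] Boucheron, S., Bousquet, O. and Lugosi, G. (2005). Theory of classification: a survey of some recent advances. *ESAIM Probab. Stat.* 9, 323–375.

[5] Breiman, L. (2001). Random forests. *Mach. Learn.* 45, 5–32.

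[6] Brutzkus, A., Daniely, A. and Malach, E. (2020). ID3 learns juntas for smoothed product distributions. *Conference on Learning Theory*.

[7] Chi, C.-M., Vossler, P., Fan, Y. and Lv, J. (2022). Asymptotic properties of high-dimensional random forests. *Ann. Statist.* 50, 3415–3438.

[8] Cui, Y., Zhu, R., Zhou, M. and Kosorok, M. R. (2022). Consistency of survival tree and forest models: splitting bias and correction. *Statist. Sinica* 32, 1245–1267. arXiv:1707.09631.

[9] Hothorn, T., Bühlmann, P., Dudoit, S., Molinaro, A. and van der Laan, M. J. (2006). Survival ensembles. *Biostatistics* 7, 355–373.

[10] Hunt, B. R., Sauer, T. and Yorke, J. A. (1992). Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces. *Bull. Amer. Math. Soc.* 27, 217–238.

[11] Ishwaran, H. and Kogalur, U. B. (2010). Consistency of random survival forests. *Statist. Probab. Lett.* 80, 1056–1064.

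[12] Ishwaran, H., Kogalur, U. B., Blackstone, E. H. and Lauer, M. S. (2008). Random survival forests. *Ann. Appl. Stat.* 2, 841–860.

[13] Jessen, B., Marcinkiewicz, J. and Zygmund, A. (1935). Note on the differentiability of multiple integrals. *Fund. Math.* 25, 217–234.

[14] John, F. and Nirenberg, L. (1961). On functions of bounded mean oscillation. *Comm. Pure Appl. Math.* 14, 415–426.

[15] Klusowski, J. M. and Tian, P. M. (2024). Large scale prediction with decision trees. *J. Amer. Statist. Assoc.* 119, 525–537.

[16] Mazumder, R. and Wang, H. (2023). On the convergence of CART under sufficient impurity decrease condition. arXiv:2310.17114.

[17] Ramos, P. L., Osses, L. and Sinha, D. (2026). Cure-fraction random survival forests: separating cure from latency. arXiv:2611.28770.

[18] Scornet, E., Biau, G. and Vert, J.-P. (2015). Consistency of random forests. *Ann. Statist.* 43, 1716–1741.

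[19] Steingrimsson, J. A., Diao, L. and Strawderman, R. L. (2019). Censoring unbiased regression trees and ensembles. *J. Amer. Statist. Assoc.* 114, 370–383.

[20] Syrgkanis, V. and Zampetakis, M. (2020). Estimation and inference with trees and forests in high dimensions. arXiv:2007.03210.

[21] Tan, Y. S., Klusowski, J. M. and Balasubramanian, K. (2024). Statistical-computational trade-offs for recursive adaptive partitioning estimators. arXiv:2411.04394.

[22] Vu, B. D. and Watson, D. S. (2026). Minimax rates and spectral distillation for tree ensembles. arXiv:2605.11841.

[23] Wager, S. and Walther, G. (2015). Adaptive concentration of regression trees, with application to random forests. arXiv:1503.06388.

[24] Xu, Z., Cai, Y. and Tan, Y. S. (2026). On stopping rules and spatial adaptation for CART. arXiv:2608.15649.
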